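\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}

\begin{document}
\begin{frontmatter}
\title{Label-invariant models with rational maximum likelihood estimator}
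\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A model for categorical data is label-invariant if it is unchanged when the levels of any one variable are permuted. We classify the label-invariant models which contain the complete independence model and have a rational maximum likelihood estimator. No graph, parametrisation or system of equations is assumed. These models turn out to be staged trees whose stages are given by margins and by parities of binary variables. If at most one variable is binary, they are exactly the Bayesian networks. When every variable has at least four levels, label-invariance and a rational estimator alone characterise the Bayesian networks in which some variables may be fixed to be uniform. The proof splits a Horn matrix into blocks and recovers from them the local sum-to-one conditions and the order of a probability tree.
\end{abstract}

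\begin{keyword}
Algebraic Statistics; Bayesian Networks; Horn Uniformisation; Maximum Likelihood; Staged Trees
\end{keyword}
\end{frontmatter}

\section{Introduction}

Discrete Bayesian networks, and more generally staged trees \citep{SA}, are built by multiplying conditional distributions. \citet{DG} observed that each parameter of a staged tree is a ratio of linear forms in the atomic probabilities. They deduced that the model is cut out by odds-ratio equations, and they determined when its local sum-to-one conditions can be ignored. The same ratios, evaluated at the data, give the maximum likelihood estimator (MLE) once the counts in each stage are pooled. So this estimator is a rational function.

This paper is about the converse question, raised by \citet[Section~3]{HS}: which other models have a rational MLE? \citet{Huh} and \citet{DMS} showed that every rational MLE is given by a \emph{Horn matrix}. This describes the shape of the estimator, but it does not list the matrices that occur, and many of them do not come from trees. Explicit results are known within particular families. An undirected graphical model has rational MLE if and only if it is decomposable \citep{GMS}. Two-way quasi-independence models were classified by \citet{CS}, and one-dimensional models were studied by \citet{BM}. For toric models see \citet{DDPS} and \citet{DLL}.

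We do not fix a family. We assume only that the model does not depend on how the levels of each variable are named. This is a familiar requirement for nominal data \citep{McC}. It holds for graphical models of all the usual kinds, with or without hidden variables. We prove two characterisations.
\begin{itemize}
\item A label-invariant model containing all product distributions has rational MLE if and only if it is a staged tree model of an explicit type, which we call a parity tree. If at most one variable is binary, this means that it is a Bayesian network (Theorem~\ref{thm:main}).
\item If every variable has at least four levels, a label-invariant model has rational MLE if and only if it is a Bayesian network in which some parentless variables are fixed to be uniform (Theorem~\ref{thm:four}). The number four cannot be lowered.
\end{itemize}
Thus the conditional distributions, their sum-to-one conditions, the acyclic order and the odds-ratio equations are all consequences of symmetry and closed-form estimation.

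In Section~\ref{sec:models} we define parity trees. In Section~\ref{sec:blocks} we split an arbitrary model with rational MLE into factors that vary independently. In Section~\ref{sec:sym} we show that translation invariance turns these factors into conditional distributions and puts them in order. Each factor is then a toric model, and we classify these in Section~\ref{sec:toric}. The two characterisations are proved in Section~\ref{sec:main}. Section~\ref{sec:examples} gives consequences for graphical models and examples which test the hypotheses. We close with open problems in Section~\ref{sec:discussion}.

\section{Staged trees and label-invariant models}\label{sec:models}

A \emph{model} on a finite set $\Omega$ is a subset $\M$ of the open probability simplex in $\R^\Omega$. It has \emph{rational MLE} if, for every $u\in\R^\Omega_{>0}$, the function $p\mapsto\sum_xu_x\log p_x$ has a unique maximiser $\Phi(u)$ on $\M$, and $\Phi$ is a rational function. Then $\Phi(p)=p$ for $p\in\M$. We write $\ip fu=\sum_xf(x)u_x$, and $\E f$ for the average of $f$ over $\Omega$. Products, exponentials and logarithms of vectors are taken entrywise.

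A \emph{staged tree} is a rooted tree with leaf set $\Omega$ whose inner vertices are partitioned into stages. The vertices of one stage carry the same positive probability vector on their outgoing edges. The model consists of the distributions obtained by multiplying along root-to-leaf paths. Its log-likelihood is a sum of one multinomial log-likelihood per stage, so it has rational MLE.

Now let $\Omega=\prod_{v\in V}\X_v$ with $k_v=|\X_v|\ge2$. The \emph{label group} is $G=\prod_v\Sym(\X_v)$, and $\M$ is \emph{label-invariant} if $G$ preserves it. For binary variables we take $\X_v=\FF_2$. A \emph{recoding} is an invertible $\FF_2$-linear change of the binary variables. It leaves the other variables and the group $G$ unchanged. A \emph{margin} is a map
\[
\mu(x)=\bigl(x_N,(\ell(x))_{\ell\in\Lambda}\bigr),
\]
where $N$ is a set of non-binary variables and $\Lambda$ is a space of linear forms in the binary variables.

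Choose a recoding, order the resulting variables as $y_1,\dots,y_n$, and choose margins $\mu_j$ depending only on $y_1,\dots,y_{j-1}$. The associated \emph{parity tree model} consists of the distributions
\begin{equation}\label{eq:parity}
p_x=\prod_{j=1}^n\theta_j\bigl(y_j\mid\mu_j(x)\bigr),
\end{equation}
where the $\theta_j$ are arbitrary positive conditional probability tables. This is the staged tree which reveals $y_1,\dots,y_n$ in turn, and in which two vertices of depth $j-1$ share a stage when they give the same value of $\mu_j$. It is label-invariant. Every Bayesian network is a parity tree model, and the converse holds if at most one variable is binary.

\begin{example}\label{ex:parity}
On three binary variables consider $p_x=\theta_1(x_1)\theta_2(x_2)\theta_3(x_3\mid x_1+x_2)$. This model has dimension four and contains all product distributions. It is not a Bayesian network. Indeed, a network of dimension four on these variables has one edge, so it makes one variable independent of the other two.
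\end{example}

\section{The blocks of a Horn matrix}\label{sec:blocks}

In this section $\M$ is any model with rational MLE $\Phi$. By \citet{Huh} and \citet[Theorem~1]{DMS}, there are nonzero, pairwise non-proportional vectors $h_1,\dots,h_r\in\Z^\Omega$ with sum zero, and constants $\lambda_x$, such that
\begin{equation}\label{eq:horn}
\Phi(u)_x=\lambda_x\prod_{i=1}^r\ip{h_i}{u}^{h_i(x)}.
\end{equation}
The $h_i$ are the \emph{rows} of the minimal Horn matrix. No row has entries of both signs, because $\Phi$ has no zeros or poles at positive vectors. The entry $h_i(x)$ is the order of $\Phi_x$ along the hyperplane $h_i^\perp$. Hence any permutation of $\Omega$ which preserves $\M$ permutes the rows.

Call $h_i$ and $h_j$ equivalent if $\ip{h_i}{u}/\ip{h_j}{u}=\ip{h_i}{\Phi(u)}/\ip{h_j}{\Phi(u)}$ for all $u>0$. We call the equivalence classes \emph{blocks}, and write $L_B$ for the span of a block $B$. There is a positive rational function $s_B$ with
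\begin{equation}\label{eq:sB}
\ip fu=s_B(u)\ip f{\Phi(u)}\qquad\text{for all }f\in L_B,\ u>0,
\end{equation}
and different blocks have different functions $s_B$.

This splitting is closely related to the Cayley decompositions of dual defective toric varieties in \citet{CC}, \citet{FI} and \citet{CD}. We derive the properties we need directly from the likelihood.

\begin{lemma}\label{lem:blocks}
The rows of each block sum to zero. Moreover, there is a point $p\in\M$ at which the operators
\[
Q_Bf=\sum_{h\in B}\frac{\ip{fh}{p}}{\ip hp}\,h
\]
satisfy $Q_Bf=f$ and $Q_{B'}f=0$ for all $f\in L_B\cap p^\perp$ and all $B'\ne B$.
\end{lemma}

\begin{proof}
Choose $u^*>0$ at which the $s_B$ take distinct values, and put $p=\Phi(u^*)$. The log-likelihood is linear in the data, so the fibre $\Phi^{-1}(p)$ is a convex cone. It therefore has nonempty interior in its span. On this fibre $s_B(u)=\ip hu/\ip hp$ for any $h\in B$. These linear forms all equal $1$ at $p$ and differ at $u^*$, so they are pairwise non-proportional on the span of the fibre. By \eqref{eq:horn} we have $\prod_Bs_B(u)^{\sum_{h\in B}h(x)}=1$ on the fibre. Unique factorisation gives the first claim.

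Let $f\in L_B\cap p^\perp$. Differentiate \eqref{eq:sB} at a point $u$ of the fibre, using \eqref{eq:horn} and $\ip fp=0$. This gives
\[
\frac{f}{s_B(u)}=\sum_{i}\frac{\ip{fh_i}{p}}{\ip{h_i}u}\,h_i=\sum_{B'}\frac{Q_{B'}f}{s_{B'}(u)}.
\]
Reciprocals of pairwise non-proportional linear forms are linearly independent, so the second claim follows.
\end{proof}

For a block $B$ put
\[
\varphi_B(u)_x=\prod_{h\in B}\bigl(\ip hu/\ip h\one\bigr)^{h(x)},\qquad \F_B=\{\varphi_B(u)\mid u>0\}.
\]
Then $\one\in\F_B$ and $\Phi(u)=\Phi(\one)\prod_B\varphi_B(u)$. The next result says that these factors can be varied separately, like the stages of a tree.

\begin{proposition}\label{prop:independent}
Choose a positive vector $u_B$ for each block, and put $q=\Phi(\one)\prod_B\varphi_B(u_B)$. Then $q\in\M$, and the linear forms $\ip\cdot q$ and $\ip\cdot{u_B}$ are proportional on $L_B$.
\end{proposition}

\begin{proof}
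Let $\rho_B(u)\in\mathbb P(L_B^*)$ be the class of $\ip\cdot u$. Since the rows of $B$ sum to zero, $\varphi_B(u)$ depends only on $\rho_B(u)$. At the point $p$ of Lemma~\ref{lem:blocks} the sum of the spaces $L_B\cap p^\perp$ is direct. This says that $u\mapsto(\rho_B(u))_B$ is a submersion at $p$.

So if all $u_B$ are close to $p$, there is a single $u>0$ with $\rho_B(u)=\rho_B(u_B)$ for all $B$. Then $q=\Phi(u)$, whence $\sum_xq_x=1$ and $\rho_B(q)=\rho_B(u_B)$. These are rational identities in $(u_B)_B$, so they hold for all positive choices. The second one gives $\Phi(q)=q$.
\end{proof}

\begin{example}
The collider $X_1\to X_3\leftarrow X_2$ has the estimator $u_{i++}u_{+j+}u_{ijk}/(u_{+++}^2u_{ij+})$. One block consists of the rows for $u_{i++}$, $u_{+j+}$ and $-2u_{+++}$. For each pair $(i,j)$ there is one more block, with the rows for $u_{ijk}$ and $-u_{ij+}$.
\end{example}

\section{Translation-invariant models}\label{sec:sym}

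In this section $\Omega=A$ is a finite abelian group which is a product of groups of prime order. Every subgroup of $A$ then has a complement. We assume that $\M$ has rational MLE and is invariant under translations. So $\Phi(\one)$ is uniform, and Proposition~\ref{prop:independent} gives
\begin{equation}\label{eq:star}
\E\prod_B\varphi_B=1\qquad\text{for all choices }\varphi_B\in\F_B.\tag{$\star$}
\end{equation}
The left side is linear in each $\varphi_B$. Hence \eqref{eq:star} remains true when each $\varphi_B$ lies in the real or complex affine hull of $\F_B$.

\subsection{Local sum-to-one conditions}

We first show that the global condition \eqref{eq:star} forces each block to be a conditional distribution. For a space $L$ of functions containing the constants, let $\M(L)$ be the log-linear, or toric, model of distributions $p$ with $\log p\in L$.

\begin{lemma}\label{lem:local}
Let $B$ be a block with stabiliser $K\subseteq A$, and let $K^0\subseteq K$ be the subgroup acting trivially on $L_B$.
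\begin{enumerate}
\item[(a)] The space $L_B$ is supported on one coset $S_B$ of $K$ and contains its indicator function. Its level sets in $S_B$ are the cosets of $K^0$, and $K^0\neq K$. Different blocks have different supports.
\item[(b)] The model $\M(L_B)$ on $S_B$ has rational MLE. The set $\F_B$ consists of the functions equal to $1$ outside $S_B$ and to $|S_B|\,q$ on $S_B$, where $q\in\M(L_B)$.
\item[(c)] The affine hull of $\F_B$ contains every $K^0$-invariant function with average $1$ which equals $1$ outside $S_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=K\oplus K'$, and let $\overline f$ denote the average of $f$ over translations by $K$. Take $\varphi\in\F_B$. Then $\overline\varphi$ lies in the convex hull of $\F_B$, and the translates of $B$ by $K'$ are distinct blocks. So \eqref{eq:star} gives
\[
\E\,\overline\varphi=1\qquad\text{and}\qquad\E\prod_{a\in K'}\overline\varphi(\,\cdot+a)=1.
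\]
The product on the right is the constant $\prod_{a\in K'}\overline\varphi(a)$. Thus the positive function $\overline\varphi$ has arithmetic and geometric mean $1$, and therefore $\overline\varphi=\one$.

Decompose $L_B=L^K\oplus L'$, where $L^K$ consists of the $K$-invariant functions and $L'$ of those with $\overline f=0$. The average $g$ of a row is a nonzero element of $L^K$. Write $\log\varphi_B(u)=f_0+f$ accordingly. Since $\overline\varphi=\one$, we have $f_0=-\log\overline{e^f}$, so $f$ determines $f_0$. At the point $p$ of Lemma~\ref{lem:blocks}, the differential of $\log\varphi_B$ has the same image as $Q_B$. Its rank is therefore at least $\dim L_B-1$. It follows that $L^K=\R g$ and that the vectors $f$ which occur fill an open subset of $L'$.

For $f\in L'$ and $a\in K'$ put $f_a(k)=f(k+a)$, and let $\E_K$ be the average over $k\in K$. For the vectors $f$ which occur we have
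\begin{equation}\label{eq:two}
\log\E_Ke^{f_a}=\gamma(f)g(a),\qquad
\E_K\exp\sum_{a\in K'}f_a=\prod_{a\in K'}\E_Ke^{f_a},
\end{equation}
with a scalar $\gamma(f)$. The first identity says that $f_0\in\R g$. The second is \eqref{eq:star} for the translates of $\varphi=e^f/\overline{e^f}$. By analytic continuation both hold for all $f\in L'$.

Since $\E_Kf_a=0$, Jensen's inequality shows that $\E_Ke^{f_a}=1$ only if $f_a=0$. So $L_B$ vanishes on the cosets where $g$ vanishes, and $L'$ restricts injectively to each of the $s\ge1$ other cosets. Suppose that two points $x,x+k$ of such a coset are not separated by $L'$. As $L'$ is $K$-invariant, $f(\,\cdot+k)-f$ then vanishes on the whole coset for every $f\in L'$. By injectivity $k\in K^0$. Also $d=[K:K^0]\ge2$, because $B$ has at least two rows and so $L'\ne0$.

For generic $f\in L'$, each nonzero $f_a$ thus attains its maximum on exactly one coset of $K^0$. Replace $f$ by $tf$ in the second identity of \eqref{eq:two} and let $t\to\infty$. The leading exponential has coefficient at least $d^{-1}$ on the left, and coefficient $d^{-s}$ on the right. Hence $s=1$. If two blocks had the same support, applying \eqref{eq:sB} to its indicator function would give $s_B=s_{B'}$. This proves (a).

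The restriction of $\varphi_B(u)/|S_B|$ to $S_B$ lies in $\M(L_B)$. Apply Proposition~\ref{prop:independent} with $u_B=u$ and with $\one$ for the other blocks. It shows that this distribution has the same sufficient statistics as $u|_{S_B}$, up to scale. By Birch's theorem it is the MLE of $u|_{S_B}$. This proves (b).

For generic $f$, the limit of $e^{tf}/\overline{e^{tf}}$ equals $d$ on one coset of $K^0$ and $0$ on the rest of $S_B$. Translating by $K$ gives every coset, and (c) follows.
\end{proof}

\subsection{Ordering the blocks}

Let $\OO_1,\dots,\OO_m$ be the $A$-orbits of blocks, with subgroups $K_j^0\subset K_j$ as in Lemma~\ref{lem:local}. The supports of the blocks in $\OO_j$ are the cosets of $K_j$. Let $P_j\subset Z_j$ be the annihilators of $K_j$ and $K^0_j$ in the character group $\hat A$, written additively. The orbit $\OO_j$ thus describes a conditional distribution of the characters in $Z_j$ given those in $P_j$. Choose complements $Z_j=P_j\oplus C_j$.

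\begin{lemma}\label{lem:order}
Suppose that the closure of $\M$ contains a point mass. Then $\hat A=\bigoplus_jC_j$, and the orbits can be numbered so that $P_j\subseteq C_1\oplus\dots\oplus C_{j-1}$ for all $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(c), the product over $\OO_j$ in \eqref{eq:star} can be taken to be any $K_j^0$-invariant function with average $1$ on each coset of $K_j$. In particular it can be $1+t_j\xi_j$ for a character $\xi_j\in Z_j\setminus P_j$. Comparing coefficients of the $t_j$ gives
\begin{equation}\label{eq:free}
\sum_{j\in J}\xi_j\ne0\ \text{ in }\hat A\qquad\text{whenever }J\ne\emptyset\text{ and }\xi_j\in Z_j\setminus P_j.
\end{equation}
So the sum of the $C_j$ is direct. The product of the $\varphi_B\in\F_B$ over $\OO_j$ is at most $[K_j:K_j^0]=|C_j|$. Thus $p_x\le\prod_j|C_j|/|A|$ on $\M$. The point mass forces $\prod_j|C_j|\geq|A|$, and hence $\hat A=\bigoplus_jC_j$.

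Draw an arrow $i\to j$ if some element of $P_j$ has a nonzero $C_i$-component. Suppose that there is a directed cycle, possibly a loop, and let $I$ be the vertex set of a shortest one. For $j\in I$ choose $\pi_j\in P_j$ with a nonzero component at the predecessor of $j$. By minimality its components at the other vertices of $I$ vanish. So $\sum_{j\in I}\pi_j=\sum_ic_i$, where $c_i\in C_i$ and $c_i\ne0$ for all $i\in I$. Put $\xi_i=c_i-\pi_i$ for $i\in I$, and $\xi_i=c_i$ for the other indices with $c_i\ne0$. These elements sum to zero, contradicting \eqref{eq:free}. The graph is therefore acyclic.
\end{proof}

The last argument is akin to the triangularisation of partial matrices all of whose completions are nonsingular \citep{BHZ}.

\section{Toric label-invariant models}\label{sec:toric}

It remains to understand a single block, that is, a toric model with rational MLE.

\subsection{An obstruction to rationality}

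If $\M(L)$ has rational MLE, then so do two kinds of smaller models.
\begin{enumerate}
\item[(F)] The model given by restricting $L$ to the zero set of a nonnegative function in $L$. This is \citet[Theorem~3.2]{CS}.
\item[(Q)] The model on $\Omega/J$ given by the $J$-invariant functions in $L$, where $J$ is a permutation group which preserves $L$ and has orbits of equal size. This holds because invariant data have an invariant estimate.
\end{enumerate}
We combine these reductions with the following test.

\begin{lemma}\label{lem:test}
Suppose that $\M(L)$ has rational MLE. If $f\in L\otimes\C$ and $e^f-u\perp L$ for some positive vector $u$, then $e^f$ is real and positive.
\end{lemma}

\begin{proof}
We have $\log\Phi(u')\in L$ for all $u'>0$. The functions $\log|\ip{h_i}{u'}|$ are linearly independent modulo constants, so all rows lie in $L$. Hence $\ip{h_i}{e^f}=\ip{h_i}u\ne0$, and formula \eqref{eq:horn} gives $\Phi(e^f)=\Phi(u)$. The identity $e^f=\ip\one{e^f}\Phi(e^f)$ holds on $L$, and so on $L\otimes\C$ wherever it is defined. Thus $e^f=\ip\one u\Phi(u)$.
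\end{proof}

\subsection{Chordal sets}

Let $W$ be a finite vector space over $\FF_2$, and let $0\in\cS\subseteq W$. A \emph{contraction} of $\cS$ is its image in the quotient of $W$ by a subspace spanned by elements of $\cS$. We call $\cS$ \emph{chordal} if every contraction $\cS'$, including $\cS$ itself, has the following properties for all $a,b,c\in\cS'$.
\begin{enumerate}
\item[(C1)] If $a+b$, $a+c$ and $b+c$ lie in $\cS'$, then so does $a+b+c$.
\item[(C2)] If $a+b+c$ lies in $\cS'$, then so does one of $a+b$, $a+c$, $b+c$.
\end{enumerate}
Chordality passes to contractions and to intersections with subspaces. In matroid language it excludes $M(K_4)$ and $M(C_4)$ as induced minors. The next lemma is due to \citet{DO1,DO2}. We include a short proof of the form we use.

\begin{lemma}\label{lem:chordal}
Let $\cS$ be chordal and span $W$, and let $Z_0\subseteq\cS$ be a proper subspace of $W$. Then there is a hyperplane $H\supseteq Z_0$ with $\spn(\cS\setminus H)\subseteq\cS$.
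\end{lemma}

\begin{proof}
We use induction on $\dim W$, and may assume $\cS\ne W$. It suffices to find a \emph{splitting}: proper subspaces $W_1,W_2$ with $W_1\cap W_2\subseteq\cS\subseteq W_1\cup W_2$. Indeed, $Z_0$ then lies in one of them, say $W_1$. The set $\cS\cap W_2$ spans $W_2$, so induction gives a suitable hyperplane $H_2\supseteq W_1\cap W_2$ of $W_2$. The hyperplane $W_1+H_2$ is then as required.

Choose $0\ne e\in\cS$. Induction applied to $W/\langle e\rangle$ gives a hyperplane $H\ni e$ and a subspace $Z\ni e$ with $\cS\setminus H\subseteq Z\subseteq\cS+\langle e\rangle$. Put
\[
D=\{a\in Z\mid a,\,a+e\in\cS\},\qquad Y=(\cS\cap Z)\setminus D,\qquad Z'=\spn Y.
\]
For $a,b\in Z$, one of $a+b$ and $a+b+e$ lies in $\cS$. If $a,b\in D$, then both do by (C1), so $D$ is a subspace. If $a,b\in Y$, then $a+b\in\cS$ by (C2). Induction on the number of summands, using (C1), now gives $Z'\subseteq\cS$. Hence $\cS\cap Z=D\cup Z'$.

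If $\cS\setminus H$ lies in $D$ or in $Z'$, then that subspace and $H$ form a splitting. Otherwise $Y\ne\emptyset$ and $D\not\subseteq H$. Then $e\notin Z'$. Moreover $Z=Z'\oplus\langle e\rangle$, since this sum contains $Z\setminus D$. So $D=K\oplus\langle e\rangle$ with $K=D\cap Z'$, and there is some $k\in K\setminus H$.

Consider the matroid of nonzero vectors in the image of $\cS$ in $W/K$. If it is disconnected, this image is covered by two nonzero complementary subspaces, and their preimages form a splitting. Suppose that it is connected. After contracting $K\cap H$ we can identify $W/K$ with $H$. The matroid is then $(\cS\cap H)\setminus\{0\}$, and
\[
\cS\setminus H=k+(\langle e\rangle\cup Z''),\qquad\text{where } Z''=Z'\cap H\ne0.
\]
By Tutte's theorem \citep[Theorem~4.3.1]{Oxley}, any element of a connected matroid can be either deleted or contracted so as to keep it connected. Apply this to vectors outside $U=\langle e\rangle\oplus Z''$ until none is left. Each contraction is injective on $U$. The final matroid is connected and contains $e$ and $Z''\setminus\{0\}$, so it contains $e+z$ for some $0\ne z\in Z''$. The same contractions, applied to $\cS$, give a set which contains $k,e,z$ and their pairwise sums but not $k+e+z$. This contradicts (C1).
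\end{proof}

\subsection{Classification}

We return to $\Omega=\prod_v\X_v$. Let $E_v$ be the space of functions of $x_v$ with average zero. For $\sigma\in W=\FF_2^V$ put $E_\sigma=\bigotimes_{\sigma_v=1}E_v$. These are pairwise non-isomorphic irreducible $G$-modules with sum $\R^\Omega$. So a $G$-invariant space containing the constants has the form $L=\bigoplus_{\sigma\in\cS}E_\sigma$ with $0\in\cS\subseteq W$. A recoding acts linearly on the binary coordinates of $W$.

Let $\varepsilon_v$ be the unit vectors of $W$, and put $H_v=\{\sigma\mid\sigma_v=0\}$. Call a subspace $Z\subseteq W$ \emph{adapted} if, for each non-binary $v$, either $\varepsilon_v\in Z$ or $Z\subseteq H_v$. In that case $\bigoplus_{\sigma\in Z}E_\sigma$ is the space of all functions of a margin.

\begin{theorem}\label{thm:toric}
Suppose that $\cS$ spans $W$ and contains $\varepsilon_v$ for every non-binary $v$. If $\M(L)$ has rational MLE, then it is a parity tree model.
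\end{theorem}

\begin{proof}
By hypothesis and (F), we may restrict any non-binary variable to two of its levels.

\emph{Step 1: if $v$ is non-binary, $\sigma\in\cS$ and $\sigma_v=1$, then $\sigma+\varepsilon_v\in\cS$.}
Suppose not. By (Q) we may discard the variables outside the support of $\sigma$. Restrict each non-binary $w\ne v$ to two levels. Let $\chi$ be the product of the $\pm1$-valued sign functions of all variables other than $v$. Then $\chi$ is orthogonal to the restriction of $E_\rho$ for each $\rho\in\cS$. If $\rho_v=1$, this follows by summing over $x_v$. Otherwise $\rho\ne\sigma+\varepsilon_v$ implies $\rho_w=0$ for some $w\ne v$, and we sum over $x_w$.

Let $k=k_v\ge3$, and let $\delta$ be the indicator of one level of $v$. The restricted space contains $\delta$ and $\chi\cdot(1/k-\delta)$. For $f=\pi\ii\chi\cdot(1/k-\delta)+\pi\ii\delta$ we obtain
\[
e^f=\cos(\pi/k)+\ii\sin(\pi/k)\chi.
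\]
This contradicts Lemma~\ref{lem:test} with $u=\cos(\pi/k)\one$.

\emph{Step 2: $\cS$ is chordal.}
Restrict all non-binary variables to two levels. By Step~1, $L$ becomes the span of the characters $\chi_\sigma$ of $\FF_2^V$ with $\sigma\in\cS$. Restricting further to the zero set of $1-\chi_\sigma$ contracts $\sigma$. By (Q) we can also intersect $\cS$ with any subspace. Conditions (C1) and (C2) are automatic for dependent $a,b,c$. So it suffices to exclude two models on $\FF_2^3$.

If (C1) fails, then $L=\chi^\perp$ for a nontrivial character $\chi$. Let $\delta$ be the indicator of the origin. Then $f=\pi\ii\chi/4-2\pi\ii\delta$ lies in $L\otimes\C$, and $e^f=(1+\ii\chi)/\sqrt2$. This contradicts Lemma~\ref{lem:test} with $u=\one/\sqrt2$.

If (C2) fails, then $L$ is spanned by $\one$ and four characters with $\chi_1\chi_2\chi_3\chi_4=1$. The vector
\[
4\exp\Bigl(\frac{\pi\ii}4\sum_j\chi_j\Bigr)=\prod_j(1+\ii\chi_j)=2-2\chi_1(\chi_2+\chi_3+\chi_4)
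\]
equals $-4$ at the origin. This contradicts Lemma~\ref{lem:test} with $u=2\cdot\one$.

\emph{Step 3: removing a variable.}
By Lemma~\ref{lem:chordal} there is a hyperplane $H$ with $Z=\spn(\cS\setminus H)\subseteq\cS$. Suppose that $\varepsilon_v\notin H$ for a non-binary $v$, so that $\varepsilon_v\in Z$. For $\sigma\in\cS\setminus H_v$, both $\sigma$ and $\sigma+\varepsilon_v$ lie in $\cS$, and one of them lies outside $H$. Thus $\sigma\in Z$, and we may replace $H$ by $H_v$, shrinking $Z$ accordingly. So we may assume that $H$ is adapted.

Then $Z$ is adapted too. Indeed, let $w$ be non-binary, and suppose that some $\sigma\in\cS\setminus H$ has $\sigma_w=1$. Either $\varepsilon_w$ or $\sigma+\varepsilon_w$ lies in $\cS\setminus H$, and in both cases $\varepsilon_w\in Z$.

After a recoding we therefore have $H=H_v$ and $\varepsilon_v\in Z$ for some variable $v$. The adapted subspace $Z\cap H$ defines a margin $\mu$ of the other variables. The space $L'=\bigoplus_{\sigma\in\cS\cap H}E_\sigma$ contains all functions of $\mu$, and $L$ is spanned by $L'$ and the functions of $(x_v,\mu)$. Hence
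\[
\M(L)=\{\,q(x_{V\setminus v})\,\theta(x_v\mid\mu(x))\ \mid\ q\in\M(L'),\ \theta\text{ arbitrary}\,\}.
\]
The set $\cS\cap H$ spans $H$, because it contains $Z\cap H$. The model $\M(L')$ has rational MLE by (Q). Induction on $|V|$ completes the proof.
\end{proof}

\section{Characterisation of label-invariant models}\label{sec:main}

Identify each $\X_v$ with a product $A_v$ of groups of prime order. Then $A=\prod_vA_v$ is a subgroup of $G$, so Section~\ref{sec:sym} applies to every label-invariant model with rational MLE. We need one fact about the full group $G$.

\begin{lemma}\label{lem:margin}
Every $G$-invariant partition of $\Omega$ consists of the level sets of a margin.
\end{lemma}

\begin{proof}
Let $J\supseteq G_x$ be the stabiliser of the cell containing $x$. Suppose that some $g\in J$ changes a non-binary coordinate $x_v$. Conjugating by $g$, we see that $J$ contains the stabilisers in $\Sym(\X_v)$ of two different levels. These generate $\Sym(\X_v)$. So $J$ is the product of a group of binary translations, of some full factors $\Sym(\X_v)$, and of the stabilisers of the remaining coordinates. The cell $Jx$ is thus a level set of a margin.
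\end{proof}

\begin{theorem}\label{thm:main}
Let $\M$ be a label-invariant model containing all positive product distributions. Then $\M$ has rational MLE if and only if it is a parity tree model. If at most one variable is binary, this holds if and only if $\M$ is a Bayesian network.
\end{theorem}

\begin{proof}
Parity tree models have rational MLE. Conversely, suppose that $\M$ has rational MLE. Its closure contains all point masses, so Lemma~\ref{lem:order} applies.

We first show that each $\OO_j$ is a $G$-orbit. Put $I_0=\emptyset$, and define
\[
U_t=\bigoplus_{j\in I_t}C_j,\qquad I_{t+1}=\{j\mid P_j\subseteq U_t\}.
\]
The sets $I_t$ increase and eventually contain every index, and $U_t=\sum_{j\in I_t}Z_j$. Let $\Pi_t$ be the partition of $\Omega$ into level sets of $U_t$. The blocks indexed by $I_{t+1}$ are those whose support is a union of cells of $\Pi_t$. The common level sets of their spaces $L_B$ form $\Pi_{t+1}$. By induction, these sets of blocks and these partitions are $G$-invariant. By Lemma~\ref{lem:margin}, $\Pi_t$ comes from a margin. Let $N_t$ be its set of non-binary variables.

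Let $B\in\OO_j$ with $j\in I_{t+1}\setminus I_t$, and let $x\in S_B$. Let $\tau\in\Sym(\X_v)$ fix $x_v$, where $v$ is non-binary. If $v\notin N_t$, then $\tau$ preserves $S_B$, and so $\tau B=B$. If $v\in N_t$, then $\tau$ fixes every point of the cell $\alpha$ of $\Pi_t$ containing $x$. So $\alpha\subseteq S_{\tau B}$, and $L_B$ and $L_{\tau B}$ have the same level sets on $\alpha$. Now $\tau B\in\OO_{j'}$ for some $j'\in I_{t+1}\setminus I_t$, and these level sets are those of $C_j$ and of $C_{j'}$. Since $\hat A=\bigoplus_iC_i$, they agree only if $j'=j$. Distinct blocks in $\OO_j$ have disjoint supports, so again $\tau B=B$. Such permutations $\tau$ generate $G_x$, and $G=AG_x$. Hence $\OO_j$ is a $G$-orbit.

It follows that the partitions defined by $P_j$ and $Z_j$ are $G$-invariant, so they come from margins. We can then choose each complement $C_j$ to be the group of characters of a margin as well. Apply Lemma~\ref{lem:order} with this choice. After a recoding, the variables fall into groups $V_1,\dots,V_m$ such that $C_j$ consists of the characters of $x_{V_j}$. Moreover, $P_j$ defines a margin $\mu_j$ of the variables in $V_1\cup\dots\cup V_{j-1}$.

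A block in $\OO_j$ is supported on a level set of $\mu_j$, where its span is a space $L_j$ of functions of $x_{V_j}$ which separates points. Translating the earlier variables shows that $L_j$ is the same for all these blocks. The label group of $V_j$ preserves their supports, so it preserves $L_j$. By Proposition~\ref{prop:independent} and Lemma~\ref{lem:local}(b), $\M$ consists of the distributions
\begin{equation}\label{eq:chain}
p_x=\prod_{j=1}^mq_j\bigl(x_{V_j}\mid\mu_j(x)\bigr),
\end{equation}
where the $q_j(\,\cdot\mid c)$ range independently over $\M(L_j)$. Each $\M(L_j)$ has rational MLE, by Lemma~\ref{lem:local}(b) and (Q).

Let $v\in V_j$ be non-binary. The model contains every positive distribution which is a function of $x_v$ alone, so \eqref{eq:chain} shows that $E_v\subseteq L_j$. The set $\cS$ of $L_j$ spans $\FF_2^{V_j}$, since otherwise a nonzero binary translation would fix every function in $L_j$. By Theorem~\ref{thm:toric} each $\M(L_j)$ is a parity tree model. Substituting these into \eqref{eq:chain} gives the form \eqref{eq:parity}.
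\end{proof}

With enough levels, no assumption about product distributions is needed.

\begin{theorem}\label{thm:four}
Suppose that $k_v\ge4$ for all $v$. A label-invariant model has rational MLE if and only if it is obtained from a Bayesian network by fixing some, possibly none, of the parentless variables to be uniform.
\end{theorem}

\begin{proof}
The models described have rational MLE. For the converse, put $T_B=L_B\cap\one^\perp$. By \eqref{eq:star} and Lemma~\ref{lem:local}(c),
\begin{equation}\label{eq:mixed}
\E(f_1\cdots f_s)=0\qquad\text{if }s\geq1,\ f_i\in T_{B_i}\text{ and the blocks }B_i\text{ are distinct.}
\end{equation}
For each variable $w$, choose three levels with indicators $\delta_1,\delta_2,\delta_3$. Put $g_w=\delta_1-\delta_2$ and $n_w=\delta_1+\delta_2-2\delta_3$. Let $g_\sigma,n_\sigma\in E_\sigma$ be the products of these functions over the support of $\sigma$.

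\emph{Step 1: the supports.}
Fix a block $B$ with stabiliser $K$ in $G$, and a variable $v$ with $k=k_v$. For every $f\in\R^\Omega$, summing over the transpositions $\tau\in\Sym(\X_v)$ gives
\begin{equation}\label{eq:transp}
\sum_\tau\|f-\tau f\|^2\le2k\|f\|^2,
\end{equation}
with equality exactly when $f$ has average zero in $x_v$. This follows from $\sum_{a<b}(f_a-f_b)^2=k\sum_af_a^2-(\sum_af_a)^2$. If $f\in T_B$ and $\tau\notin K$, then $\|f-\tau f\|^2=2\|f\|^2$ by \eqref{eq:mixed}. So at most $k$ transpositions lie outside $K$. The transpositions in $K$ are those within the parts of a partition of $\X_v$. This partition must therefore have type $(k)$, $(k-1,1)$ or $(2,2)$.

Suppose that the type is $(2,2)$. Then equality holds in \eqref{eq:transp}, and both transpositions in $K$ fix $T_B$ pointwise. So each $f\in T_B$ is $\chi(x_v)$ times a function of the other variables, where $\chi$ is a fixed one of the three nontrivial characters $\chi_1,\chi_2,\chi_3$ of $A_v=\FF_2^2$. The same holds for each block $B'$ in the $G$-orbit of $B$. The sum of these spaces $T_{B'}$ is $G$-invariant, so it contains $E_v\otimes E_\sigma$ for some $\sigma\in H_v$. The function $\chi_in_\sigma$ lies in the sum of those $T_{B'}$ whose character is $\chi_i$. Since $\chi_1\chi_2\chi_3=1$, equation \eqref{eq:mixed} gives $\E n_\sigma^3=0$, which is false.

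If the type is $(k-1,1)$, then $K\cap\Sym(\X_v)$ is the stabiliser of one level $a_v$. This subgroup is normal in $K$, so every element of $K$ fixes $a_v$. As $S_B$ is a coset of $K\cap A$, the coordinate $x_v$ is constant on it. The constant is $a_v$, because $S_B$ is $K$-invariant. If the type is $(k)$, then $S_B$ is invariant under $\Sym(\X_v)$. Hence $S_B=\{x_N=a_N\}$ for some $N\subseteq V$, and $L_B=\bigoplus_{\sigma\in\cS}E_\sigma$ is a label-invariant space in the other variables.

\emph{Step 2: the blocks.}
Suppose that $\sigma\in H_v\setminus\cS$ and $\sigma+\varepsilon_v\in\cS$. Let $k=k_v$, and let $\delta$ be the indicator of one level of $v$. Then $f=2\pi\ii g_\sigma\cdot(1/k-\delta)$ lies in $L_B\otimes\C$, and
\[
e^f=\cos(2\pi g_\sigma/k)+\ii\sin(2\pi/k)\,g_\sigma.
\]
The real part is nonnegative, and it equals $1$ where $g_\sigma=0$. Also $n_\sigma=1$ where $g_\sigma\ne0$. So $u=\cos(2\pi g_\sigma/k)+tn_\sigma$ is positive for small $t>0$. Since $e^f-u\in E_\sigma\otimes\C$ is orthogonal to $L_B$, this contradicts Lemma~\ref{lem:test}.

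Thus $\cS$ contains $\varepsilon_v$ for each variable $v$ on which $L_B$ depends. By (Q) and Theorem~\ref{thm:toric}, $\M(L_B)$ is a Bayesian network on these variables. The $G$-orbit of $B$ supplies an independent copy of this network for each value of $x_N$.

\emph{Step 3: the graph.}
We now know that $\M$ consists of the vectors
\[
p_x=|\Omega|^{-1}\prod_jk_{v_j}\theta_j(x_{v_j}\mid x_{N_j}),
\]
for some list of pairs $(v_j,N_j)$ with $v_j\notin N_j$, and arbitrary tables $\theta_j$. All these vectors sum to one. By multilinearity, $\E\prod_{j\in J}f_j=0$ for $J\ne\emptyset$, whenever $f_j$ is a function of $(x_{v_j},x_{N_j})$ with average zero in $x_{v_j}$.

If $v_j=v_{j'}=v$ for $j\neq j'$, this gives $\E g_v^2=0$, which is false. So the $v_j$ are distinct. Draw arrows from $N_j$ to $v_j$. Along a directed cycle we could take $f_j=g_{v_j}g_w$, where $w$ is the predecessor of $v_j$. The product would then be a nonzero square, which is again impossible. So the graph is acyclic, and the variables which do not occur among the $v_j$ are parentless and uniform.
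\end{proof}

\section{Examples and connections to graphical models}\label{sec:examples}

The following models on $\Omega$, restricted to the open simplex, are label-invariant and contain all product distributions:
\begin{itemize}
\item observed margins of directed or undirected graphical models with hidden variables;
\item nested Markov models \citep{RERS};
\item chain graph models of all four types \citep{Drton}, and all other models defined by conditional independence between variables;
\item hierarchical log-linear models with all main effects.
\end{itemize}
Theorem~\ref{thm:main} treats all of them at once, including those whose equations are unknown.

\begin{corollary}
A model in any of these classes, or an intersection of such models, has rational MLE if and only if it equals a parity tree model. If at most one observed variable is binary, this holds if and only if it equals a Bayesian network on the observed variables.
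\end{corollary}

A rational estimator also determines the implicit description of a model. The next statement combines Theorem~\ref{thm:main} with \citet[Theorem~3]{DG}. We write $p(\cdot)$ for marginal probabilities of initial segments of $y_1,\dots,y_n$.

\begin{corollary}
Let $\M$ be label-invariant, contain all product distributions and have rational MLE. Then, in the notation of \eqref{eq:parity}, $\M$ is cut out of the open simplex by the quadrics
\[
p(z,a)\,p(z')-p(z',a)\,p(z),
\]
where $a$ is a value of $y_j$, and $z,z'$ are values of $(y_1,\dots,y_{j-1})$ with $\mu_j(z)=\mu_j(z')$.
\end{corollary}

Example~\ref{ex:parity} shows that staged trees cannot be replaced by Bayesian networks in Theorem~\ref{thm:main}. We now test the other hypotheses.

\begin{example}\label{ex:ternary}
Theorem~\ref{thm:four} fails for three levels. On $\FF_3^2$, let $\M$ be the model in which $x_1+x_2$ and $x_1-x_2$ are independent. It has rational MLE. It is label-invariant, because every permutation of $\FF_3$ is affine. Its dimension is four, and the only network of that dimension, with or without uniform variables, makes $x_1$ and $x_2$ independent. However, $\M$ contains non-uniform distributions under which both $x_1$ and $x_2$ are uniform. The same example shows that Theorem~\ref{thm:main} needs its hypothesis on product distributions.
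\end{example}

\begin{example}\label{ex:loop}
Theorem~\ref{thm:main} fails without label-invariance, even if arbitrary staged trees are allowed. On $\{0,1\}^3$, with indices modulo $3$, consider
\[
p_x=\prod_{j=1}^3\theta_j\bigl(x_j\mid(1-x_{j+1})x_{j+2}\bigr).
\]
This cyclic pattern is the classical process without causal order studied by \citet{BW}. Put $a_j=\theta_j(0\mid0)$. The events $D_j=\{x_{j+1}=0,\,x_{j+2}=1\}$ and the two points $000$, $111$ partition the cube. Their weights are $a_{j+1}(1-a_{j+2})$, $\prod_ja_j$ and $\prod_j(1-a_j)$, and these sum to one. So we obtain a model. It contains all product distributions, and it has rational MLE because the likelihood factorises.

The tables $\theta_j$ are the conditional distributions of $x_j$ given $D_j$ and given its complement. So the model has dimension six. It is therefore dense in the irreducible cubic hypersurface
\[
p_{000}\,p_{111}\sum_xp_x=p(D_1)\,p(D_2)\,p(D_3),
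\]
and lies on no quadric. By \citet[Theorem~3]{DG}, every staged tree model other than the simplex lies on a quadric. Hence this is not a staged tree model.
\end{example}

\section{Discussion}\label{sec:discussion}

We have shown that, among label-invariant models containing independence, a closed-form estimator exists exactly for parity trees. Our hypothesis concerns the maximiser of the likelihood on the real model. It does not cover varieties of maximum likelihood degree one whose critical point fails to be that maximiser.

Label-invariant models with two or three levels which do not contain all product distributions remain unclassified. For them the last step in the proof of Theorem~\ref{thm:four} can fail. On four binary variables $x_1,x_2,x_3,z$, the cyclic product $\frac12\prod_{j\in\Z/3}\theta_j(x_j\mid x_{j-1}+z)$ sums to one for all tables; compare \citet{BFW}. Lemma~\ref{lem:order} rules out cycles among the blocks as soon as the closure contains a point mass. The model in Example~\ref{ex:ternary} has this property, and it is still a staged tree. This suggests the following.

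\begin{conjecture}
A label-invariant model with rational MLE is a staged tree model if and only if its closure contains a point mass.
\end{conjecture}

Proposition~\ref{prop:independent} needs no symmetry, so it also applies to general context-specific models. Example~\ref{ex:loop} shows that a classification of those must go beyond trees. There the outcomes are the cells of a partition of a product space into subcubes, and this partition does not come from a decision tree. We do not know whether every model which has rational MLE and contains all product distributions arises from such a partition.

\end{document}
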